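\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\KK}{\mathcal K^{(r)}_n}

\title{Spanning bicoloured tight paths in hypergraphs of order polynomial in the uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there is an absolute constant $C$ such that every $2$-edge-coloured complete $r$-uniform hypergraph on $n\ge r^C$ vertices has a spanning tight path that changes colour at most once. In particular, its vertices can be partitioned into two monochromatic tight paths of different colours. This proves a conjecture of Stein, in a stronger form, for all $r$ and all $n\ge r^C$. We also deduce that $O(\log r)$ monochromatic tight paths suffice for every $n$.
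\end{abstract}

\section{Introduction}
In a monochromatic partitioning problem, the edges of a host graph are coloured, and the task is to split its vertices into few monochromatic subgraphs of a given kind. The subject goes back to Gerencs\'er and Gy\'arf\'as~\cite{GG}, who noticed that every red-blue coloured $K_n$ has a spanning path made of a red path followed by a blue one. Lehel conjectured that there is even a partition into a red and a blue cycle, and Bessy and Thomass\'e~\cite{BT} proved this for all $n$.

Let $\KK$ be the complete $r$-uniform hypergraph on $n$ vertices. A {\it tight path} is a sequence of distinct vertices, and its edges are the sets of $r$ consecutive vertices. As usual, a sequence of fewer than $r$ vertices counts as a tight path of either colour. A tight path is {\it bicoloured} if the colour of its edges changes at most once along the path. Answering a question of Gy\'arf\'as and S\'ark\"ozy~\cite{GS}, Stein~\cite{St} partitioned every $2$-edge-coloured $\mathcal K^{(3)}_n$ into a red and a blue tight path. She did so by finding a spanning bicoloured tight path, and she proposed the following extension.

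\begin{conjecture}[Stein~\cite{St}]\label{conj}
For all $r$ and $n$, the vertices of every $2$-edge-coloured $\KK$ can be partitioned into a red and a blue tight path.
\end{conjecture}

Most of the related work concerns tight cycles, with $r$ fixed and $n$ tending to infinity. A red and a blue tight cycle partition all but $o(n)$ vertices: this is due to Bustamante, H\`an and Stein~\cite{BHS} for $r=3$, to Lo and Pfenninger~\cite{LP1} for $r=4$, and to Pfenninger~\cite{Pf} for every $r$. For $r=3$ and large $n$, Garbe, Lang, Lo, Mycroft and Sanhueza-Matamala obtained an exact partition into two monochromatic tight cycles, possibly of the same colour (see~\cite{Pf}). For general $r$, Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS} found an exact partition into a bounded number of monochromatic tight cycles, the bound being a very large function of $r$.

We prove an exact result, in the stronger bicoloured form, in which the uniformity may be as large as a fixed power of $n$.

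\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $r\ge2$ and $n\ge r^C$, every $2$-edge-coloured $\KK$ has a spanning bicoloured tight path. In particular, Conjecture~\ref{conj} holds whenever $n\ge r^C$.
\end{theorem}

The second assertion follows by cutting the path where it changes colour. The change of colour cannot be avoided: take a set $X$ with $1\le|X|<\lfloor n/r\rfloor$, and colour an edge blue exactly if it meets $X$. Nor can the two paths be replaced with a red and a blue tight cycle when $r\ge 3$, by an example in~\cite{LP1}.

Theorem~\ref{main} does not settle Conjecture~\ref{conj} completely. We leave open the cases with $r\ge4$ and $3r-1\le n<r^C$, and we have not tried to optimise $C$. Without any restriction on $n$, we obtain the following.

\begin{corollary}\label{alln}
For all $r\ge 2$ and all $n$, the vertices of every $2$-edge-coloured $\KK$ can be partitioned into $O(\log r)$ monochromatic tight paths, where the implied constant is absolute.
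\end{corollary}

Hypergraph regularity and complete $r$-partite subhypergraphs are not available when $n$ is polynomial in $r$. We work with random tight walks instead, combined with the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. The insight that monochromatic tight components are arranged like a tree is due to Lo and Pfenninger~\cite{LP2}, and it also drives~\cite{Pf}. We prove a quantitative version of it. Random tight walks were used to build Hamilton cycles in~\cite{GGJKO}, and expansion along lines was used to find tight cycles in~\cite{Le,ST}. Further sources are named where they are used.

In Section~\ref{sec:plan} we reduce Theorem~\ref{main} to four lemmas. Section~\ref{sec:walks} develops the tools on random walks and proves the first of these lemmas. The other three are proved in Sections~\ref{sec:tree}, \ref{sec:abs} and~\ref{sec:lay}. Section~\ref{sec:small} deals with small $n$ and with Corollary~\ref{alln}.

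\section{A bicoloured path for $\KK$}\label{sec:plan}

In view of~\cite{GG} we assume $r\ge3$. Fix a red-blue colouring of $\KK$, with vertex set $V$, and set
$$K:=r\log n,\qquad\text{so that } n^r=e^K.$$
A {\it parameter} is a number $K^{-a}$, where $a>0$ is an absolute constant. For parameters, $\alpha\ll\beta$ means that $\alpha=\beta^m$ for a sufficiently large absolute constant $m$. The exponent in $K^{O(1)}$ may depend on the exponents of parameters chosen earlier, but never on $r$ or $n$. The constant $C$ is chosen last. Since $n\ge r^C\ge 2^C$, we may assume that $\log n$ exceeds any given constant and that $n$ exceeds any given power of $K$.

We say that a tuple in $V^r$ is an edge if its entries are distinct and form that edge. A {\it tight walk} is a sequence of vertices in which any $r$ consecutive ones form an edge; other repetitions are allowed. For $G\subseteq\KK$, join two edges of $G$ if they have the same colour and share $r-1$ vertices. The connected classes of edges are the {\it components} of $G$.

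\begin{definition}[Lines, roughness]
A {\em line} of $V^k$ in direction $i$ is a set of $n$ tuples that agree outside coordinate $i$. A {\em line} of $\binom Vk$ consists of all $k$-sets containing a given $(k-1)$-set. A {\em weight function} is a non-negative function $\mu$ on $V^k$ or on $\binom Vk$. We write $|\mu|$ for its total weight, and define its {\em roughness} as
$$\rho(\mu):=n\sum_{\text{\rm lines }\Lambda}\ \max_{x\in\Lambda}\mu(x).$$
\end{definition}

\begin{definition}[Rich family, ends]
A family $\mathcal W\subseteq V^\ell$ is {\em $D$-rich} if $\ell\le D$ and there is a random $w\in\mathcal W$ with $\Pr(w_i=v_i\text{ for all }i\in I)\le(D/n)^{|I|}$ for all $I\subseteq[\ell]$ and all vertices $v_i$.

The {\em ends} of a set $Q\subseteq V^r$ are the tuples $(x_{i+1},\dots,x_r,x_1,\dots,x_{i-1})$ with $x\in Q$ and $i\in[r]$.
\end{definition}

Our first lemma makes all components well connected, at the price of deleting a few edges.

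\begin{lemma}\label{comp}
For every parameter $\eta$ there are $D=K^{O(1)}$ and $G\subseteq\KK$ such that all but $\eta n^r$ tuples of $V^r$ are edges of $G$, and the following holds. For each component $Z$ of $G$ there is a set $Q(Z)\subseteq V^r$ of edges of $\KK$, all in the colour of $Z$, with these properties.
\begin{enumerate}[(a)]
\item For any two ends $S,S'$ of $Q(Z)$, there is a $D$-rich family of sequences $W$ such that $SWS'$ is a tight walk in the colour of $Z$.
\item Each edge of $Z$ has an ordering in $Q(Z)$. If $\mu$ is a weight function on $Z$, and $\hat\mu$ divides the weight of each edge equally among its orderings in $Q(Z)$, then $\rho(\hat\mu)\le D\rho(\mu)$.
\end{enumerate}
Both properties remain true if the coordinates of $Q(Z)$ are permuted.
\end{lemma}

We distinguish two situations. In the first, two adjacent components carry a fractional matching with some room to spare. In the second, the colouring has a rigid form.

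\begin{definition}[Light weighting]
Let $R$ be a red and $B$ a blue component of $G$, and let $\beta>0$. A {\em junction} is an $(r-1)$-set lying in at least $\beta n$ edges of $R$ and at least $\beta n$ edges of $B$. A {\em $\beta$-weighting} for $R,B$ is a pair of weight functions, $\mu$ on $R\cup B$ and $\nu$ on the junctions, with
$$|\mu|+|\nu|=1\quad\text{and}\quad\rho(\mu)+\rho(\nu)\le1/\beta.$$
The {\em load} of a vertex is the total weight of the sets containing it. The weighting is {\em light} if all loads are at most $(r-\beta)/n$.
\end{definition}

\begin{definition}[Layered colouring]
Given a partition $V=X\cup Y$, let {\em level $j$} be the set of tuples in $V^r$ with exactly $j$ entries in $X$. The colouring is {\em $\gamma$-layered} if, possibly after swapping the colours, there are such a partition and $j\in\{0,\dots,r-1\}$ for which all but a $\gamma$-fraction of level $j$ are red edges, and either
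\begin{enumerate}[(i)]
\item $j=0$ and $X=\emptyset$; or
\item $j\ge1$, $\big||X|/n-j/r\big|\le\gamma$, and in each of the levels $j-1$ and $j+1$, all but a $\gamma$-fraction are blue edges.
\end{enumerate}
\end{definition}

\begin{lemma}\label{dich}
Let $\eta\ll\beta\ll\gamma\ll1/K$, and let all but $\eta n^r$ tuples of $V^r$ be edges of $G$. Then the colouring is $\gamma$-layered, or two components of $G$ have a light $\beta$-weighting.
\end{lemma}

\begin{lemma}\label{absorb}
Let $G$ be as in Lemma~\ref{comp}, and let $\beta\ll1/K$. If two components of $G$ have a light $\beta$-weighting, then $\KK$ has a spanning bicoloured tight path.
\end{lemma}

\begin{lemma}\label{layer}
If $\gamma\ll1/K$ and the colouring is $\gamma$-layered, then $\KK$ has a spanning bicoloured tight path.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\eta\ll\beta\ll\gamma\ll1/K$ and take $G$ from Lemma~\ref{comp}. By Lemma~\ref{dich}, one of Lemmas~\ref{absorb} and~\ref{layer} applies.
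\end{proof}

\section{Random tight walks}\label{sec:walks}

\subsection{Smooth weights and rich families}\label{sec:smooth}
Roughness is monotone, homogeneous and subadditive. As the maximum of a sum is at most the sum of the maxima, roughness does not increase when we sum out a coordinate, or forget the order of tuples with distinct entries. Directly from the definition,
\begin{gather}
\text{the elements containing a given vertex have total weight at most $\rho(\mu)/n$;}\label{deg}\\
\text{the uniform distribution on at least $pn^k$ tuples of $V^k$ has roughness at most $k/p$.}\label{dense}
\end{gather}

Call a weight function $\mu$ on $V^k$ {\it $D$-smooth} if $\mu(x)\le(D/n)\mu(\Lambda)$ for all lines $\Lambda$ and all $x\in\Lambda$. Its support then meets each line in no point or in at least $n/D$ points. We claim that
\begin{equation}\label{trim}
\text{every $\mu$ on $V^k$ has a $D$-smooth restriction of weight at least $|\mu|-\rho(\mu)/D$.}
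\end{equation}
Indeed, as long as some line has positive weight smaller than $n/D$ times the original maximum of $\mu$ on it, delete all its points. Each line is treated at most once, which gives~\eqref{trim}. We call this {\it trimming}.

The {\it walk} of a non-zero $D$-smooth $\mu$ on $V^k$ is defined as follows. Choose $x$ with law $\mu/|\mu|$ and write down $x_1,\dots,x_k$. Then resample the coordinates $1,2,\dots,k,1,2,\dots$ in turn, each from its conditional law given the other coordinates, and write down each new vertex. The current tuple always has law $\mu/|\mu|$, and it consists of the last $k$ vertices written. Given the earlier entries, each entry takes any given value with probability at most $D/n$. (For the first $k$ entries, average over the later coordinates of $x$.) So for $\ell\le D$, the possible sequences of the first $\ell$ entries form a $D$-rich family.

Part~(b) of the next lemma is an easy case of the principle that random sets contain members of spread families (compare~\cite{FKNP}).

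\begin{lemma}\label{rich}
Let $\mathcal W\subseteq V^\ell$ be $D$-rich, and let $n\ge4D^4$.
\begin{enumerate}[(a)]
\item If $|A|\le n/(4D^2)$, then some member of $\mathcal W$ has distinct entries, none in $A$.
\item Let $U_1,\dots,U_\ell$ be independent random sets, each containing every vertex independently with probability $p\ge2D^2/n$. Then $\mathcal W$ meets $U_1\times\dots\times U_\ell$ with probability at least $1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The random member of $\mathcal W$ meets $A$ with probability at most $\ell|A|D/n\le1/4$, and repeats a vertex with probability at most $\ell^2D^2/n\le1/4$. This gives~(a). For~(b), let $N$ be $p^{-\ell}$ times the measure of $U_1\times\dots\times U_\ell$ under the distribution on $\mathcal W$. Then $\E N=1$, and for independent random members $w,w'$,
$$\E N^2=\E\,p^{-|\{i:\,w_i=w_i'\}|}\le\sum_{I\subseteq[\ell]}\Big(\frac D{pn}\Big)^{|I|}\le\Big(1+\frac1{2D}\Big)^D<2.$$
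Hence $\Pr(N>0)\ge(\E N)^2/\E N^2\ge1/2$.
\end{proof}

\subsection{Almost spanning packings}
We need to turn a random walk into many disjoint paths, with a polynomial dependence on their length. The idea is that many interleaved copies of the walk look like a sequence of independent uniform vertices.

\begin{lemma}\label{pack}
Let $0<\eps<1/10$, $D\ge 1$, and let $U$ be a set of size $N\ge(4DL^3/\eps^3)^2$. Let $w$ be a random element of $U^L$ in which each entry, given the earlier ones, takes any given value with probability at most $D/N$. Suppose that, for an independent uniform $J\in[L]$, the law $q$ of $w_J$ is within total variation distance $\eps/L$ of the uniform distribution. Then all but $9\eps N$ elements of $U$ can be covered by disjoint, repetition-free sequences from the support of $w$.
\end{lemma}
\begin{proof}
Set $m=\lceil DL^2/\eps^2\rceil$ and $s=\lceil mL/\eps\rceil$, so $s^2\le N$. Take $m$ independent streams, each an infinite concatenation of independent copies of $w$. In each stream, expose and discard an initial segment whose length is independent and uniform in $\{0,\dots,L-1\}$. Now, $s$ times, choose a stream uniformly at random and expose its next entry. Call these entries $u_1,\dots,u_s$.

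Given everything exposed earlier, $u_k$ has law $\pi=\frac1m\sum_ip_i$, where $p_i$ is the conditional law of the next entry of stream $i$. Once the earlier choices of streams are fixed, the vectors $p_i$ are independent, have mean $q$, and satisfy $\|p_i\|_2^2\le D/N$. Therefore
$$\E\|\pi-q\|_1\le\sqrt{N\,\E\|\pi-q\|_2^2}\le\sqrt{D/m}\le\eps/L.$$
Coupling one entry at a time, we obtain independent uniform $u_1',\dots,u_s'\in U$ with $\Pr(u_k\ne u_k')\le2\eps/L$ for all $k$.

At most $2mL\le2\eps s$ of the $u_k$ belong to copies of $w$ that do not appear completely among $u_1,\dots,u_s$. Each disagreement $u_k\neq u_k'$ spoils at most one further copy. So in expectation, all but $4\eps s$ of the $u_k'$ lie in unspoilt complete copies. With probability at least $1/2$ the $u_k'$ are distinct, and conditionally on this they form a uniform $s$-subset of $U$. Thus a uniform $s$-subset has a packing that misses at most $8\eps s$ of its elements, in expectation. Finally, split $U$ randomly into $s$-sets and a remainder of size less than $s\le\eps N$.
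\end{proof}

\subsection{Well-connected components}
We prove Lemma~\ref{comp} by applying the following expander decomposition twice, first to edges and then to their orderings.

\begin{lemma}\label{dec}
Let $0<\theta,\sigma<1$, and let $\Omega$ be a set of at most $n^r$ points. Suppose we are given at most $|\Omega|/(\sigma n)$ subsets of size at most $n$, called lines, such that each point is on exactly $r$ lines and any two points are on at most one common line. Let $e(A,A')$ count the collinear pairs in $A\times A'$, and set $\delta=\theta^2\sigma/K^3$. Then $\Omega$ can be partitioned into a set $\Omega_0$ and non-empty parts $Z$ such that
\begin{enumerate}[(i)]
\item every line that meets a part meets it in at least $\delta n$ points;
\item $e(A,Z\setminus A)\ge\delta n|A|$ whenever $A\subseteq Z$ and $|A|\le|Z|/2$;
\item $|\Omega_0|+\frac1n\sum_Ze(Z,\Omega\setminus Z)\le\theta|\Omega|$.
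\end{enumerate}
\end{lemma}
\begin{proof}
Set $\delta_0=\theta\sigma/(8r)$ and $\lambda=\theta/(4K)$. Choose the partition minimising
$$2r|\Omega_0|+\sum_Z\Big(\frac{e(Z,\Omega\setminus Z)}n+4r\sum_{\Lambda}\min\{|\Lambda\cap Z|,\delta_0n\}+\lambda|Z|\log_2|Z|\Big).$$
The partition with the single part $\Omega$ has cost at most $\theta|\Omega|$, which gives~(iii).

Suppose a line meets $Z$ in $d$ points, where $0<d\le\delta_0n$. Moving these points to $\Omega_0$ would change the cost by at most $2rd+rd-4rd<0$. This proves~(i), even with $\delta_0$ in place of $\delta$.

Now split $Z$ into $A$ and $A'$, with $|A|\le|A'|$. The sum over the lines grows by at most $\sum_\Lambda\min\{|\Lambda\cap A|,|\Lambda\cap A'|\}$, and this is at most $2e(A,A')/(\delta_0n)$ by what we just showed. The logarithmic term drops by at least $\lambda|A|$. By minimality, $(2+8r/\delta_0)\,e(A,A')/n\ge\lambda|A|$, and (ii) follows.
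\end{proof}

\begin{proof}[Proof of Lemma~\ref{comp}]
Apply Lemma~\ref{dec} to the set $\Omega$ of all edges, with $\theta_1=\eta^2/K^2$ and $\sigma=1/(3r)$. Here each $(r-1)$-set gives two lines, formed by the red and by the blue edges containing it. Let $\delta_1$ be the resulting value of $\delta$. By~(ii), the parts are monochromatic.

Delete $\Omega_0$. Moreover, for each line $\Lambda$, delete the $d_\Lambda$ further points of $\Lambda$ that lie outside a part having the most points on $\Lambda$. The line contributes at least $d_\Lambda^2$ to $\sum_Ze(Z,\Omega\setminus Z)$. Hence $\sum d_\Lambda\le\sqrt{3r\theta_1}\,|\Omega|$, by~(iii) and Cauchy--Schwarz. Every component of the remaining hypergraph lies in one part.

Fix a part $Z$, as it was before these deletions, and let $\tilde Z\subseteq V^r$ consist of all orderings of its edges. By~(i), at most $r|\tilde Z|/(\delta_1n)$ lines of $V^r$ meet $\tilde Z$. Apply Lemma~\ref{dec} to $\tilde Z$ and the traces of these lines, with $\theta_2=\delta_1\xi$, where $\xi=\eta/K^2$. Let $\delta_2$ be the resulting value of $\delta$. By~(iii), some part $Q$ satisfies $e(Q,\tilde Z\setminus Q)\le2\theta_2n|Q|$.

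For $e\in Z$, let $h(e)$ count the orderings of $e$ in $Q$, and let $h_0$ be a median of $h$. If $e,e'\in Z$ are collinear, then exchanging the vertex in which they differ is a bijection between their orderings. Applying~(ii) to the level sets of $h$, we get
$$\delta_1n\sum_{e\in Z}|h(e)-h_0|\le\sum_{\{e,e'\}\text{ collinear}}|h(e)-h(e')|\le e(Q,\tilde Z\setminus Q)\le2\delta_1\xi n|Q|.$$
It follows that $|Q|\le2h_0|Z|$, and then that $\sum|h(e)-h_0|\le4\xi h_0|Z|$. Delete all $e\in Z$ with $h(e)<h_0/2$. Also delete all edges of $Z$ that contain an $(r-1)$-set $T$ with $\sum_{T\subset e\in Z}|h(e)-h_0|>h_0n$. This removes at most $(8+4r)\xi|Z|$ edges.

Let $G$ be what remains after doing this for all parts. Then all but $\eta n^r$ tuples are edges of $G$. To each component of $G$ assign the set $Q$ of the part $Z$ containing it.

Let $T$ be an $(r-1)$-subset of a surviving edge of $Z$. Then $\sum_{T\subset e\in Z}h(e)\le2h_0n$. So by~(i), at most $2h_0/\delta_2$ lines meeting $Q$ have $T$ as their set of fixed entries. Since $\hat\mu(x)\le2\mu(e)/h_0$ for each ordering $x$ of $e$, we obtain $\rho(\hat\mu)\le4\rho(\mu)/\delta_2$. This is~(b).

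For~(a) we only use (i) and~(ii) for $Q$, and these are invariant under permuting the coordinates. Let $\Pi_i$ be the orthogonal projection on $\mathbb R^Q$ that averages over the lines in direction $i$. We use Cheeger's inequality~\cite{SJ}: if a symmetric stochastic matrix $P$ satisfies $\sum_{x\in A,\,y\notin A}P(x,y)\ge\phi|A|$ for all sets $A$ of at most half the states, then $\langle f,(I-P)f\rangle\ge\phi^2\|f\|^2/2$ for all $f$ with sum zero. By~(ii), this applies to $P=\frac1r\sum\Pi_i$ with $\phi=\delta_2/r$. So for such $f$,
$$\max_i\|f-\Pi_if\|^2\ge\frac{\delta_2^2}{2r^2}\|f\|^2.$$
We pass to a cyclic order of the directions as in the detectability lemma of~\cite{AALV}. Set $f_0=f$ and $f_k=\Pi_{i_k}f_{k-1}$, where $i_1,\dots,i_r$ is any ordering of $[r]$. Then
$$\|f-\Pi_{i_k}f\|^2\le\|f-f_k\|^2\le r\sum_{l=1}^r\|f_l-f_{l-1}\|^2=r(\|f\|^2-\|f_r\|^2),$$
and so $\|f_r\|^2\le(1-\delta_2^2/(2r^3))\|f\|^2$. Consider the chain on $Q$ that resamples the coordinates uniformly, in cyclic order. As $|Q|\le e^K$, there is an integer $m=K^{O(1)}$ such that, from any start,
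\begin{equation}\label{mix}
\text{after $m$ or more steps, each state has probability between $\tfrac1{2|Q|}$ and $\tfrac2{|Q|}$.}
\end{equation}

Let the ends $S$ and $S'$ come from $(x,i)$ and $(x',i')$. Start the chain at $x$, resampling coordinate $i$ first, and let $w_1,w_2,\dots$ be the new vertices. Choose $\ell\in[3Km,3Km+r]$ so that step $\ell$ resamples coordinate $i'$. Condition on being at $x'$ after $\ell+r$ steps, an event of probability at least $1/(2|Q|)$. Then $Sw_1\dots w_\ell S'$ is a tight walk of the required colour.

Prescribe the values of $w_k$ for $k\in I$, where $\emptyset\ne I\subseteq[\ell]$. If $|I|\ge K$, their conditional probability is at most $2|Q|(\delta_2n)^{-|I|}\le(6/(\delta_2n))^{|I|}$. Otherwise, $[\ell]\setminus I$ contains $m$ consecutive indices. Treat the steps before these indices by running the chain forwards from $x$. Treat the steps after them by running it backwards from $x'$, which is possible as each $\Pi_i$ is symmetric. In both cases every prescribed vertex costs a factor of at most $1/(\delta_2n)$. The $m$ steps in between cost at most $2/|Q|$, by~\eqref{mix}. So the conditional probability is at most $4(\delta_2n)^{-|I|}$. This proves~(a), with $D=\max\{6/\delta_2,3Km+r\}$.
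\end{proof}

\section{Two kinds of colourings}\label{sec:tree}

In this section we prove Lemma~\ref{dich}. Fix $\alpha$ with $\beta\ll\alpha\ll\gamma$, and assume that there is no light $\beta$-weighting. We measure subsets of $V^r$ and of $V$ with the uniform probability. A {\it step} in direction $i$ is a pair of tuples that agree outside coordinate $i$, and a {\it random step} is a uniformly chosen one.

\subsection{A tree of components}
The following is a quantitative form of the tree structure from~\cite{LP2}. Its proof is a cone argument of the kind used in~\cite{LM}.

\begin{lemma}\label{tree}
There are a finite tree and a map $\tau$ from $V^r$ to its nodes with the following properties. Each set $\Omega_t:=\tau^{-1}(t)$ consists of edges of one component of $G$, or contains no edge of $G$. In each direction, a random step $(x,x')$ is {\em good} with probability at least $1-\beta$. Here good means that $x$ and $x'$ are edges of $G$, and that either $\tau(x)=\tau(x')$, or these nodes are adjacent and $x,x'$ have different colours.
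\end{lemma}
\begin{proof}
Let the name of a tuple be its component in $G$, or $*$ if it is not an edge of $G$. Choose $o\in V^r$ at random. Our tree is the universal cover of the complete graph on the names, rooted at the name of $o$ and cut off at depth $r$. For $x\in V^r$, put $x^k=(x_1,\dots,x_k,o_{k+1},\dots,o_r)$. The names of $x^0,\dots,x^r$ form a walk, possibly with pauses. Let $\tau(x)$ be the endpoint of its lift.

If three edges of $G$ pairwise share at least $r-1$ vertices, then two of them have the same colour, and hence the same name. So the closed walk formed by their names lifts to a closed walk.

Let $(x,x')$ be a random step in direction $i$. The closed sequence $x^0,\dots,x^r,x'^r,\dots,x'^0$ is filled by the triangle $x^{i-1},x^i,x'^i$ and the squares $x^{k-1},x^k,x'^k,x'^{k-1}$ with $k>i$. The four corners of such a square have $r-2$ entries in common. These entries, together with $x_i$ and $x_i'$, form a further tuple, which splits the square into four triangles. At most $3r$ tuples are involved, and each is uniformly distributed. If all are edges of $G$, then the closed sequence lifts to a closed walk, and the step is good. So the expected sum, over all $i$, of the failure probabilities is at most $3r^2\eta\le\beta$. Fix $o$ accordingly.
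\end{proof}

A {\it branch at $t$} is the preimage under $\tau$ of a component of the tree minus $t$. A good step never joins two different branches at $t$. Given independent uniform tuples $x,x'$, we can turn $x$ into $x'$ by changing the coordinates one at a time, and each change is a random step. This shows that
\begin{equation}\label{iso}
\text{in some direction, a random step enters $A$ with probability at least $\tfrac1r\Pr(A)(1-\Pr(A))$,}
\end{equation}
for any $A\subseteq V^r$, and the same holds for leaving $A$. It also shows that
\begin{equation}\label{sep}
\Pr(\text{$x$ and $x'$ are in no common branch at $t$})\le r\beta+(r+1)\Pr(\Omega_t).
\end{equation}

\subsection{Cost functions}
A {\it cost function} is a function $z\colon V\to[0,\infty)$ with mean $1$. We extend functions on $V$ additively to sets and tuples, and put
$$\Delta(z):=\E|z-1|,\qquad H_z:=\{x\in V^r:z(x)<r-\alpha\}.$$
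We first show that $H_z$ is large and essentially lies on one side of any node that it avoids.

\begin{lemma}\label{half}
Let $z$ be a cost function with $\Delta(z)\ge20r\alpha$.
\begin{enumerate}[(a)]
\item In each direction, at least a $1/(2r)$-fraction of the lines have at least $\Delta(z)n/(20r)$ points in $H_z$. In particular, $\Pr(H_z)\ge\Delta(z)/(40r^2)$.
\item If $\Pr(H_z\cap\Omega_t)\le2r\beta$, then there is a unique branch at $t$ containing all of $H_z$ except for measure at most $\alpha^3$. We say that $H_z$ {\em settles} in this branch.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta=\Delta(z)/(20r)\ge\alpha$, and let $b$ be minimal with $\Pr(z\le b)\ge\theta$. Since $10r\theta=\E(1-z)_+\le\theta+(1-b)_+$, we have $g:=1-b\ge9r\theta$. Also $\E(z-b)_+\le g+\theta$. By Markov's inequality, a uniform $T\in V^{r-1}$ satisfies $z(T)+b\ge r-\alpha$ with probability at most
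$$\frac{(r-1)(g+\theta)}{rg-\alpha}\le\frac{r-8/9}{r-1/9}\le1-\frac1{2r}.$$
Any other $T$ is completed to a member of $H_z$ by each vertex $v$ with $z(v)\le b$. This proves~(a).

For~(b), let $x,x'\in H_z$. The numbers $z(x_i')-z(x_i)-(z(x')-z(x))/r$ sum to zero, so some cyclic shift of them has no positive partial sum. Changing the coordinates in this cyclic order leads from $x$ to $x'$ within $H_z$. Taking a union bound over the $r$ cyclic orders, we see that two independent uniform tuples lie in $H_z$ but in no common branch with probability at most $r^2\beta+r(r+1)2r\beta\le4r^3\beta$. As $\Pr(H_z)\ge\alpha/(2r)$ and $\beta\ll\alpha$, part~(b) follows by averaging over the first tuple.
\end{proof}

Cost functions arise as obstructions to light weightings.

\begin{lemma}\label{dual}
Let $\mathcal S$ be a set of good steps in direction $i$ that leave $\Omega_t$, and let $\mathcal S$ have probability at least $p\ge\gamma^3$. Then there are a node $t'$, with some step of $\mathcal S$ ending in $\Omega_{t'}$, and a cost function $z$, such that $\Delta(z)\ge p/(4r)$ and $\Pr(H_z\cap(\Omega_t\cup\Omega_{t'}))\le r\beta$.
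\end{lemma}
\begin{proof}
Say $\Omega_t$ consists of edges of the red component $R$. Discard the steps whose line contains fewer than $\beta n$ edges of $R$ or fewer than $\beta n$ blue edges of $G$. The final tuples of the remaining steps form a set $E$ of measure at least $p-2\beta\ge p/2$. Split $E$ into sets $E_B$ according to the blue component $B$. Each of the $rn^{r-1}$ lines of $V^r$ meets at most one set $E_B$. So for some $B$, the uniform distribution on $E_B$ has roughness at most $2r/p$. Sum out coordinate $i$ and forget the order. We obtain a distribution $\nu_0$ on junctions of $R$ and $B$ with $\rho(\nu_0)\le2r/p\le 1/\beta$. Choose $t'\in\tau(E_B)$.

The $\beta$-weightings for $R,B$ form a compact convex set, which contains $(0,\nu_0)$. Each of them has a load exceeding $(r-\alpha)/n$. By the minimax theorem, there is a cost function $z$ with
$$\sum_e\mu(e)z(e)+\sum_T\nu(T)z(T)>r-\alpha$$
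for all $\beta$-weightings $(\mu,\nu)$. For $(0,\nu_0)$, the left side is at most $r-1+\rho(\nu_0)\Delta(z)$ by~\eqref{deg}. So $\Delta(z)\ge p/(4r)$. If the tuples of $H_z$ that are edges of $R\cup B$ had measure at least $r\beta$, then by~\eqref{dense}, the uniform distribution on them would give a $\beta$-weighting violating the inequality.
\end{proof}

Say that $t$ {\it points to} a neighbour $t'$ if there is a cost function $z$ with $\Delta(z)\ge\gamma^3$ and $\Pr(H_z\cap\Omega_t)\le r\beta$ such that $H_z$ settles in the branch at $t$ belonging to $t'$. Lemma~\ref{dich} follows from the next two lemmas.

\begin{lemma}\label{oneway}
If no node points to two different neighbours, then the colouring is $\gamma$-layered.
\end{lemma}
\begin{proof}
Let $t_0$ be a node all of whose branches have measure at most $1/2$. By~\eqref{sep}, $\Pr(\Omega_{t_0})\ge1/(4r)$. If $\Pr(\Omega_{t_0})\ge1-\gamma$, the colouring is $\gamma$-layered with $j=0$. So suppose not. By~\eqref{iso}, Lemma~\ref{dual} applies to $t_0$ with $p=\gamma/(8r^2)$. By Lemma~\ref{half}, $t_0$ then points to some $t_1$ whose branch has measure at least $\gamma^2$.

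Suppose we have a path $t_0\dots t_{k+1}$ in the tree such that $t_k$ points to $t_{k+1}$, and the branch $A$ at $t_k$ belonging to $t_{k+1}$ has measure $m\ge\gamma^2$. We show that the path can be extended, which is absurd in a finite tree.

We have $m\le1/2$ by the choice of $t_0$. Every good step entering $A$ goes from $\Omega_{t_k}$ to $\Omega_{t_{k+1}}$. So~\eqref{iso} and Lemma~\ref{dual} give a cost function $z$ with
$$\Delta(z)\ge m/(16r^2)\ge\gamma^3\quad\text{and}\quad\Pr(H_z\cap(\Omega_{t_k}\cup\Omega_{t_{k+1}}))\le r\beta.$$
As $t_k$ points only to $t_{k+1}$, the set $H_z$ settles in $A$. Hence at $t_{k+1}$ it settles in a branch $A'\subseteq A$, and $t_{k+1}$ points to the corresponding neighbour $t_{k+2}\ne t_k$.

By Lemma~\ref{half}(a), a random step starts outside $A$ and ends in $H_z$ with probability at least $\alpha(1/(2r)-m)$. No good step leads from outside $A$ into $A'$, so this probability is at most $\beta+\alpha^3$. Thus $m\ge1/(4r)$. This improves our bound to $\Delta(z)\ge1/(64r^3)$, and Lemma~\ref{half} gives $\Pr(A')\ge\gamma^2$, as required.
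\end{proof}

\begin{lemma}\label{twoway}
If some node $t$ points to two different neighbours, then the colouring is $\gamma$-layered.
\end{lemma}
\begin{proof}
Let $z_0,z_1$ be the two cost functions, with branches $A_0\neq A_1$. For $s\in[0,1]$, put $z_s=(1-s)z_0+sz_1$, and note that $H_{z_s}\subseteq H_{z_0}\cup H_{z_1}$. If $\Delta(z_s)\ge20r\alpha$ for all $s$, then each $H_{z_s}$ settles in some branch at $t$. This branch is locally constant in $s$, because $H_{z_s}\subseteq H_{z_{s'}}$ for all $s'$ close enough to $s$. This contradicts $A_0\ne A_1$. So we may fix $s$ with $\Delta(z_s)<20r\alpha$.

Let $y_0=(1-s)(z_0-1)$, $y_1=s(z_1-1)$ and $y=\min\{y_0,1\}$. Since $y_0,y_1\ge-1$, we have $|y|\le1$, and both $|y-y_0|$ and $|y+y_1|$ are at most $|y_0+y_1|=|z_s-1|$. Hence $|\E y|\le20r\alpha$ and $\E|y|\ge\gamma^3/2-20r\alpha$. Consequently,
\begin{equation}\label{tails}
\Pr(y\ge\gamma^4)\ge\gamma^4\quad\text{and}\quad\Pr(y\le-\gamma^4)\ge\gamma^4.
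\end{equation}

Set $\sigma=\alpha^{1/3}$ and $\theta=\sigma^{1/4}$. Let $H^-$, $H^0$, $H^+$ consist of the tuples with $y(x)<-\sigma$, $|y(x)|\le\sigma$, $y(x)>\sigma$, respectively. By Markov's inequality, $\sum_i|z_s(x_i)-1|\le\sigma/2$ outside a set of measure $\sigma/2$. Tuples with this property lie in $H_{z_0}$ if they are in $H^-$, and in $H_{z_1}$ if they are in $H^+$. So
\begin{equation}\label{sides}
\Pr(H^-\setminus A_0)\le\sigma\quad\text{and}\quad\Pr(H^+\setminus A_1)\le\sigma.
\end{equation}
In particular, a random step goes from $H^-$ to $H^+$ with probability at most $3\sigma$, and likewise in reverse. Both $A_0$ and $A_1$ have measure at least $\gamma^4$, by Lemma~\ref{half}. So~\eqref{sep} gives $\Pr(\Omega_t)\ge2\gamma^9$, and then~\eqref{sides} gives $\Pr(H^0)\ge\gamma^9$.

We claim that some $x\in H^0$ satisfies, for all $i\ne k$,
\begin{gather}
\min\big\{\Pr(y<y(x_i)-2\sigma),\ \Pr(y>y(x_i)+2\sigma)\big\}\le\theta,\label{extreme}\\
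\Pr\big(y(x_i)+2\sigma<y<y(x_k)-2\sigma\big)\le\theta.\label{middle}
\end{gather}
Indeed, take $x$ uniformly in $V^r$. Resampling $x_i$ twice, independently, gives a random step. If $x\in H^0$ violates~\eqref{extreme}, this step goes from $H^-$ to $H^+$ with probability at least $\theta^2$. Next, replace $x_i$ with a uniform vertex, and after that replace $x_k$ with the old $x_i$. The second replacement is a random step. If $x\in H^0$ violates~\eqref{middle}, it goes from $H^+$ to $H^-$ with probability at least $\theta$. So the violating tuples have measure at most $3r\sigma/\theta^2+3r^2\sigma/\theta<\gamma^9$, proving the claim.

For such an $x$, let $a=\min_iy(x_i)\le\sigma$ and $b=\max_iy(x_i)\ge-\sigma$. By~\eqref{tails} and~\eqref{extreme}, each of the events $y<a-2\sigma$ and $y>b+2\sigma$ has probability at most $\theta$. By~\eqref{middle}, all but $3\theta n$ vertices therefore lie in
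$$X:=\{v:|y(v)-a|\le2\sigma\}\quad\text{or}\quad Y':=\{v:|y(v)-b|\le2\sigma\}.$$
By~\eqref{tails}, $a\le-\gamma^4/2$, $b\ge\gamma^4/2$, and both sets have more than $\theta n$ vertices. By~\eqref{extreme}, each $y(x_i)$ is within $4\sigma$ of $a$ or of $b$. Thus
$$|ja+(r-j)b|\le5r\sigma\quad\text{for some $j$ with }1\le j\le r-1.$$
Put $Y=V\setminus X$ and $p=|X|/n$. From $|\E y|\le20r\alpha$ we get $|pa+(1-p)b|\le7\theta$. So $|p-j/r|\le8\theta/\gamma^4\le\gamma$. The binomial distribution $\mathrm{Bin}(r,j/r)$ has mode $j$, and each of $j\pm1$ is at least half as likely as $j$. Hence each of the levels $j-1,j,j+1$ has measure at least $1/(8r)$. Moreover, among the tuples with all entries in $X\cup Y'$, those on level $j+1$ lie in $H^-$, and those on level $j-1$ lie in $H^+$.

Now choose a new tuple $u$ uniformly on level $j$. Obtain $u'$ by replacing a random entry from $Y$ with a random vertex of $X$, and obtain $u''$ by doing the opposite. These tuples are uniform on levels $j+1$ and $j-1$. Each of the steps $(u,u')$ and $(u,u'')$ is bad with probability at most $16r^3\beta$. By~\eqref{sides}, each of $u'\in A_0$ and $u''\in A_1$ fails with probability at most $8r(3r\theta+\sigma)$. So with probability at least $1-\gamma$, the tuple $u$ has good steps to two different branches at $t$. Then $\tau(u)=t$, so $u$ has the colour of $\Omega_t$, while $u'$ and $u''$ have the other colour.
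\end{proof}

\section{Absorbing with two components}\label{sec:abs}

In this section we prove Lemma~\ref{absorb}. Our absorbers are {\it wildcards}: sets of vertices from which any one vertex may be taken, while all the others fit into gaps reserved for them in the path.

\begin{proof}[Proof of Lemma~\ref{absorb}]
Let $(\mu,\nu)$ be a light $\beta$-weighting for $R$ and $B$. Below, $Z$ stands for either of $R,B$. The loads add up to $r-|\nu|$, so $|\nu|\ge\beta$. Put $\bar\nu=\nu/|\nu|$, so that $\rho(\bar\nu)\le\beta^{-2}$.

Fix a junction, and an ordering $S_0$ of it that is an end of $Q(R)$. Permute the coordinates of $Q(B)$ so that the reverse of $S_0$ is an end of $Q(B)$. We shall grow a red tight path starting with $S_0$, and a blue one starting with the reverse of $S_0$, which are otherwise disjoint and together cover $V$. Reversing the blue path and gluing along $S_0$ then gives the desired bicoloured path.

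Choose $T$ with law $\bar\nu$, and then a uniform edge $e\in Z$ containing $T$. The law $\mu_Z$ of $e$ satisfies $\mu_Z(e)\le\sum_{T\subset e}\bar\nu(T)/(\beta n)$. Summing the maxima over all lines gives $\rho(\mu_Z)\le(1+\rho(\bar\nu))/\beta$. Next choose a uniform ordering of $e$ in $Q(Z)$, and take the end of this tuple that omits the vertex of $e\setminus T$. The law $\nu_Z$ of this end has roughness at most $r\rho(\hat\mu_Z)$. Hence
\begin{equation}\label{nuZ}
\text{$\nu_Z$ is supported on ends of $Q(Z)$, projects to $\bar\nu$, and has roughness $K^{O(1)}$.}
\end{equation}

\medskip\noindent{\it Step 1: Switches.}
Call vertices $u,v$ {\it similar} if, for $T$ with law $\bar\nu$, the sets $T\cup\{u\}$ and $T\cup\{v\}$ are edges of the same colour with probability at least $\beta^3$. By~\eqref{deg}, each vertex is similar to itself, and among any three vertices two are similar. Let $\Gamma$ be the graph of similar pairs.

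Let $u,v$ be similar, possibly equal. For one choice of $Z$, the ends that form edges in the colour of $Z$ with both $u$ and $v$ have $\nu_Z$-weight at least $\beta^3/2$. Restrict $\nu_Z$ to them, trim, and take the first $2r-2$ entries of the walk. We obtain a $K^{O(1)}$-rich family of sequences $SS'$ such that
\begin{equation}\label{switch}
\text{$S,S'$ are ends of $Q(Z)$, and $SuS'$, $SvS'$ are tight walks in the colour of $Z$.}
\end{equation}

Let $\kappa\le\beta^3$ be a parameter, to be fixed below. If $\Gamma$ remains connected after deleting any set of at most $\kappa n$ vertices, we say there is {\it one class}, namely $V$. In this case put $A_0=\emptyset$, and let $Q^*_Z$ be the support of a non-zero $K^{O(1)}$-smooth restriction of $\hat\mu_Z$.

Otherwise, fix $A_0$ with $|A_0|\le\kappa n$ such that $\Gamma-A_0$ is disconnected. As $\Gamma$ has no independent triple, $\Gamma-A_0$ consists of two cliques $X$ and $Y$, which we call the {\it two classes}. If $u,u'$ are in the same class, then $T\cup\{u\}$ and $T\cup\{u'\}$ are edges of different colours with probability at most $3\beta^3$. To see this, compare both with a vertex of the other class.

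Choose $T$ with law $\bar\nu$, and independent uniform edges $T\cup\{u\}\in R$ and $T\cup\{u'\}\in B$. The vertices $u,u'$ are in the same class with probability at most $n^2\cdot3\beta^3/(\beta n)^2=3\beta$. One of the two edges meets $A_0$ with probability at most $\kappa/\beta^2+2\kappa/\beta\le3\beta$. So there are $j_R,j_B$ with $|j_R-j_B|=1$ such that, for both $Z$, the edges that avoid $A_0$ and have exactly $j_Z$ vertices in $X$ have $\mu_Z$-weight at least $1/(4r)$. Restrict $\hat\mu_Z$ to these edges, trim, and let $Q_Z^*$ be the resulting non-empty support.

For a line meeting $Q^*_Z$, the values of the varying coordinate on $Q_Z^*$ form a {\it tail set}. Each tail set lies within one class. Each class contains a tail set, since $j_R\ne j_B$ in the case of two classes. There are at most $2rn^{r-1}$ tail sets.

We define three kinds of {\it tasks}, each being a family of sequences:
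\begin{enumerate}[(1)]
\item for each $Z$ and each pair of ends of $Q(Z)$, the connecting family from Lemma~\ref{comp}(a);
\item for each vertex $v$, the family~\eqref{switch} with $u=v$;
\item for each $Z$, the family of all $(x_1,\dots,x_{r-1})$ with $x\in Q^*_Z$.
\end{enumerate}
There are at most $n^{2r}$ tasks. Fix an integer $D_1=K^{O(1)}$, with $D_1\ge K^2$, such that all tasks and all families~\eqref{switch} are $D_1$-rich, and all tail sets have at least $n/D_1$ vertices. The choice of $D_1$ does not depend on $\kappa$, so we may now take $\kappa\ll1/D_1$.

\medskip\noindent{\it Step 2: Wildcards.}
Put $k=D_1^3$, $M=\lfloor\kappa^2n\rfloor$ and $b=MD_1$. Choose $b$ independent random sets, called {\it bags}, each containing every vertex independently with probability $k/n$. Group them into $M$ {\it batches} of $D_1$ bags. A batch {\it solves} a task if some member of the task has its $i$th entry in the $i$th bag, for all $i$.

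By Lemma~\ref{rich}(b), Chernoff's bound and the union bound, the following hold with probability at least $9/10$: every bag has at most $2k$ vertices and meets every tail set, and every task is solved by at least $M/3$ batches. Discard each batch in which some bag meets another bag, or $A_0$, or $S_0$. The expected number of discarded batches is at most $MD_1k(bk/n+2\kappa)\le M/100$. So we can fix an outcome where, in addition,
\begin{equation}\label{solve}
\text{every task is solved by at least $M/4$ of the remaining batches.}
\end{equation}

We now define disjoint wildcards, avoiding $S_0$. Each will lie in one class, be connected in $\Gamma$, have at most $2k+2$ vertices, and meet every tail set in its class.

If there is one class, we treat the remaining bags in turn. A bag induces at most two components in $\Gamma$. If it induces two, join them by a shortest path avoiding $S_0$, the other remaining bags, and the vertices added earlier. Such a path exists, since we avoid fewer than $\kappa n$ vertices. It has at most two inner vertices, as $\Gamma$ has no independent triple. The bag together with these vertices is a wildcard.

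If there are two classes, each remaining bag gives two wildcards, its intersections with $X$ and $Y$. With $j=\min\{j_R,j_B\}$, we also choose $10b(2j+1)$ {\it extra} wildcards in $X$ and $10b(2r-2j-1)$ extra wildcards in $Y$. They can be chosen one after another as random sets of unused vertices, since at least $n/(2D_1)$ vertices of each tail set are always unused.

Fix a spanning tree of $\Gamma$ on each wildcard. For each edge $uv$ of each tree, choose $SS'$ as in~\eqref{switch}. Append to the path of the appropriate colour a connecting sequence from Lemma~\ref{comp}(a), then $S$, then a {\it gap} that can later take either $u$ or $v$, and then $S'$. Afterwards, this path again finishes with an end of $Q(Z)$. By Lemma~\ref{rich}(a), all appended vertices can be chosen distinct, new and outside the wildcards. Indeed, the set $A$ of all vertices in wildcards or on the two paths never has more than $200rbkD_1\le\kappa n$ elements.

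\medskip\noindent{\it Step 3: Covering most vertices.}
Let $U=V\setminus A$ and $N=|U|$. Let $\mu',\nu'$ be the restrictions of $\mu,\nu$ to subsets of $U$. By~\eqref{deg}, their total weight $\omega$ is at least $1-\kappa/\beta$, and $|\nu'|\ge\beta/2$. As the weighting is light, each $v\in U$ has load at most $(r-\beta)/n\le r\omega/N$ under $(\mu',\nu')$. Let $d(v)$ be $r\omega/N$ minus this load. Then $\sum_{v\in U}d(v)=|\nu'|$. So $q:=d/|\nu'|$ is a probability distribution on $U$, with $q\le4r/(\beta n)$.

We define four weight functions on $V^r$, all supported on $U^r$. The first two are the lifts, as in Lemma~\ref{comp}(b), of the restrictions of $\mu'$ to $R$ and to $B$. The other two, one for each $Z$, give weight $|\nu|\,\nu_Z(S)q(v)$ to $(S,v)$ whenever this tuple is an edge in $U$ having the colour of $Z$. All four have roughness $K^{O(1)}$. By~\eqref{nuZ}, the last two together extend each junction $T$ of $\nu'$ by a vertex $v$ with law $q$. The only omissions are the pairs with $v\in T$, of total weight at most $4r^2/(\beta n)$. Apart from these omissions, the four functions have total weight $\omega$ and give every vertex of $U$ load exactly $r\omega/N$.

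Put $\eps=\kappa^3$, and let $L\in[1/\eps,2/\eps]$ be a multiple of $r$. By~\eqref{trim}, we can make all four functions $K^{O(1)}$-smooth while losing weight at most $\eps/(10L)$ in total. Choose one of them with probability proportional to its weight, and let $w$ consist of the first $L$ entries of its walk. Then Lemma~\ref{pack} applies to $w$, and covers all but $9\eps n$ vertices of $U$ with disjoint monochromatic tight paths on $L$ vertices. Remove the last vertex of each. Each resulting path starts and finishes with ends of $Q(Z)$, where $Z$ has its colour. There are at most $\eps n$ paths, and at most $10\eps n$ vertices of $U$ are uncovered.

\medskip\noindent{\it Step 4: Using up the wildcards.}
For each uncovered $v\in U$, solve its task of kind~(2), which gives a path $SvS'$. Append all these paths, and those from Step~3, to the red or the blue path, using tasks of kind~(1). Then, using tasks of kinds (3) and~(1), make the red and the blue path finish with $(x_1,\dots,x_{r-1})$ for some $x$ in $Q^*_R$ and in $Q^*_B$, respectively. We solve each task with a batch not used before. This is possible by~\eqref{solve}, since $21\eps n+4<M/4$. Now all of $U$ is covered, and at most one vertex has been taken from each wildcard.

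Let $m$ be the number of wildcards from which nothing has been taken. Each of our two paths can be continued within its set $Q_Z^*$, by changing the coordinates $r,1,2,\dots$ in turn. Every such move needs a vertex of some tail set, and any untouched wildcard of the right class supplies one. If there is one class, we make $m$ moves with the red path.

If there are two classes, then no coordinate ever changes its class. So the classes needed by the path of $Z$ follow a fixed pattern of period $r$, with $j_Z$ occurrences of $X$ per period. Let $f(s)$ be the number of vertices of $X$ needed for $s$ red moves and $m-s$ blue moves. Then $|f(s+1)-f(s)|\le1$, and $f(0)$ and $f(m)$ are within $r$ of $j_Bm/r$ and $j_Rm/r$. Let $m_X$ count the untouched wildcards in $X$. All extra wildcards are untouched, so
$$20br\le m\le20br+2b\quad\text{and}\quad20bj+10b\le m_X\le20bj+11b.$$
Therefore $jm/r+r\le m_X\le(j+1)m/r-r$, and some $s$ has $f(s)=m_X$. We make the corresponding moves.

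In both cases, exactly one vertex has now been taken from each wildcard. Root the spanning tree of the wildcard at this vertex, and fill the gap of each tree edge with its endpoint further from the root. This covers every remaining vertex exactly once. No edge of our paths contains two gaps, so by~\eqref{switch}, both paths are monochromatic.
\end{proof}

\section{Layered colourings}\label{sec:lay}

It remains to prove Lemma~\ref{layer}. We use the lopsided local lemma~\cite{ES} in the following form (see~\cite{AS}). Suppose each event $E$ of a finite family has a set of neighbours, containing $E$, whose probabilities add up to at most $1/4$. Suppose also that conditioning on the failure of any set of non-neighbours does not increase the probability of $E$. Then with positive probability, none of the events occurs. We apply this to random bijections, following Lu and Sz\'ekely~\cite{LS}.

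\begin{proof}[Proof of Lemma~\ref{layer}]
Let $X,Y,j$ be as in the definition, and put $\lambda=\gamma^{1/4}$. Each non-empty set among $X,Y$ has at least $n/(2r)$ vertices. Let $T_Y$ consist of $j$ independent uniform vertices of $X$ and $r-j-1$ of $Y$. Let $T_X$ consist of $j-1$ such vertices of $X$ and $r-j$ of $Y$. If $j=0$, all conditions on $T_X$ below are omitted.

Call $v\in X$ {\it typical} if $vT_X$ is a red edge and $vT_Y$ is a blue edge, each with probability at least $1-\sqrt\gamma$. Define typical vertices of $Y$ by exchanging $X$ and $Y$. By Markov's inequality, at most $2\sqrt\gamma n$ vertices are atypical. Let $X_1$ consist of the typical vertices of $X$ and, if $j\ge1$, the atypical $v$ for which $vT_X$ is red with probability at least $\lambda$. Let $Y_1$ consist of the typical vertices of $Y$ and the remaining atypical $v$ for which $vT_Y$ is red with probability at least $\lambda$. Let $F_0=V\setminus(X_1\cup Y_1)$. For $v\in F_0$, each of $vT_X$ and $vT_Y$ is blue with probability at least $1-2\lambda$.

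We first decide on a pattern for the path. Take a word of length $n$ and period $r$, with $j$ letters $\mathsf X$ and $r-j$ letters $\mathsf Y$ in each period. Say it has $n_X$ letters $\mathsf X$ and $n_Y$ letters $\mathsf Y$. A {\it column} is a residue class of positions modulo $r$, and a {\it window} is a set of $r$ consecutive positions. We define a set $F$ and modify the word.

{\it Case 1: $|X_1|\ge n_X$.} (This includes $j=0$.) Let $F$ consist of $F_0$ and $|X_1|-n_X$ typical vertices of $X$. Change the last $|F|$ letters of one $\mathsf Y$-column to $\mathsf F$.

{\it Case 2: $|X_1|<n_X$ and $|Y_1|\ge n_Y$.} Proceed as in Case~1, with $X$ and $Y$ exchanged.

{\it Case 3: $|X_1|<n_X$ and $|Y_1|<n_Y$.} Let $F=F_0$ and $d=n_X-|X_1|$, and note that $d<|F|$. Change the last $|F|$ letters of one $\mathsf Y$-column to $\mathsf F$, and the last $d$ letters of one $\mathsf X$-column to $\mathsf Y$. As $d<|F|$, every window containing one of the latter $d$ positions also contains an $\mathsf F$.

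In all cases $|F|\le5\sqrt\gamma n$, and the letters $\mathsf X,\mathsf Y,\mathsf F$ occur $|X_1\setminus F|$, $|Y_1\setminus F|$ and $|F|$ times. The windows without an $\mathsf F$ come first, and each has exactly $j$ letters $\mathsf X$. Every later window has exactly one $\mathsf F$. Its other letters have the pattern of $T_X$ or $T_Y$, and this pattern makes a blue edge with any given vertex of $F$ with probability at least $1-2\lambda$. We shall place the three sets on their letters so that windows without an $\mathsf F$ are red and all others are blue. This gives the desired path.

We begin with the atypical vertices $v$ of $X_1\cup Y_1$. Give them positions in $[2r,n/2]$ that carry their letters and are at least $4r$ apart. The $r-1$ positions before $v$ and the $r-1$ positions after $v$ have the same pattern. Consider the tuples $S$ with entries in $X$ and $Y$ according to this pattern. Call $S$ {\it suitable} if
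\begin{itemize}
\item $vS$ is a red edge;
\item the entries of $S$ are typical, outside $F$, and not yet placed; and
\item each prefix and each suffix of $S$, when completed to a tuple on level $j$ by independent uniform vertices of $X$ and $Y$, gives a red edge with probability at least $1-\lambda$.
\end{itemize}
At most $7r\sqrt\gamma n$ vertices are ever excluded by the second condition. So, by Markov's inequality for the third condition, the proportion of suitable tuples is at least $\lambda-14r^3\sqrt\gamma-2r\gamma/\lambda\ge\lambda/2$. The uniform distribution on them thus has roughness at most $4r^2/\lambda$. Trimming, taking the walk and applying Lemma~\ref{rich}(a), we find suitable $S,S'$ such that $SvS'$ is a red tight path. We place this {\it block} around the position of $v$.

Now fill the free positions by three independent uniform bijections, one for each letter. Outside $F$, only typical vertices are left. For the letters $\mathsf X$ and $\mathsf Y$ of one window, we sample without replacement from all but a $14r^2\sqrt\gamma$-fraction of $X$ and $Y$. Compared with independent uniform vertices of $X$ and $Y$, this at most doubles the probability of any outcome. Hence each window has the wrong colour with probability at most $4\lambda$. This remains true if we condition on the position of a vertex of $F$ and the window contains that position.

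A vertex outside $F$ lands within distance $r$ of a block or of an $\mathsf F$ with probability at most $60r^2\sqrt\gamma\le\lambda$. Given any other position for it, each window containing it is wrong with probability at most $2\sqrt\gamma$, because the vertex is typical. We conclude that
\begin{equation}\label{wrong}
\text{each free position and each unplaced vertex is in at most $4r\lambda$ wrong windows, on average.}
\end{equation}

Define a bad event for each window and each assignment of vertices to its free positions that gives the wrong colour. Two events are neighbours if their assignments share a position or a vertex. By~\eqref{wrong}, the probabilities of the neighbours of an event add up to at most $8r^2\lambda\le1/4$.

To check the other hypothesis of the local lemma, let $g$ be the assignment of a bad event, and let $g'$ be any other injective assignment to the same positions that respects the letters. Take a letter-preserving permutation of the vertices that maps $g$ to $g'$ and fixes all vertices used by neither. It maps the fillings extending $g$ bijectively to those extending $g'$. Outside the positions of $g$, it only brings in vertices of $g$, so it creates no bad event that is not a neighbour. Hence, conditioned on the failure of any set of non-neighbours, $g$ is a least likely assignment, as required. So there is a filling with no wrong window.
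\end{proof}

\section{Few vertices}\label{sec:small}

We finish with the proof of Corollary~\ref{alln}. The counting argument below is a form of the tight path case of Kalai's conjecture, whose recent proof is given in~\cite{MV}. We include it for completeness.

\begin{proof}[Proof of Corollary~\ref{alln}]
By Theorem~\ref{main}, we may assume $r\le n<r^C$. Say at least half of the edges are red. Take a uniform ordering $(t_1,\dots,t_{r-1};w_1,\dots,w_{n-r+1})$ of $V$. For $i=1,\dots,n-r+1$ in turn, check whether the current set $\{t_1,\dots,t_{r-1},w_i\}$ is red. If so, replace $(t_1,\dots,t_{r-1};w_i)$ with $(t_2,\dots,t_{r-1},w_i;t_1)$, and say that the old $w_i$ is accepted. Each round is a bijection on the orderings, so each round accepts with probability at least $1/2$. The original $t_1,\dots,t_{r-1}$, followed by the accepted vertices, form a red tight path. Hence some monochromatic tight path misses at most $\lfloor(n-r+1)/2\rfloor$ vertices. Repeating this on the uncovered vertices, we obtain a partition into at most $C\log_2r+1$ monochromatic tight paths.
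\end{proof}

For $n\le3r-2$, the first of these paths misses at most $r-1$ vertices, so Conjecture~\ref{conj} holds in that range as well.

\end{document}
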